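\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\renewcommand{\O}{\mathcal O}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\xsa}{{X_{sa}}}
\newcommand{\opc}{\mathrm{Op}^c_{\xsa}}
\newcommand{\sol}{\mathscr Sol}
\newcommand{\solt}{\mathscr Sol^t}
\newcommand{\Ext}{\mathcal Ext}
\newcommand{\RH}{R\mathcal Hom}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
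\newtheorem{df}[thm]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf An existence theorem for tempered solutions of coherent $\D$-modules in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex manifold of dimension $n$ and $\M$ a coherent $\D_X$-module. We compare the tempered and the holomorphic solutions of $\M$ on the subanalytic site through the morphisms
$$H^j(\solt\M)\longrightarrow H^j(\sol\,\M).$$
G.~Morando proved that this is an isomorphism when $n=j=1$ and $\M$ is holonomic. We prove that it is an isomorphism for $j\geq n$ for every coherent module on a surface and, in any dimension, for holonomic modules and for modules of projective dimension one. For an arbitrary coherent module and $n\geq2$ we obtain the range $j\geq 2n-2$. The main step is an existence theorem: for $n\geq2$, every non-zero holomorphic differential operator is surjective on the highest cohomology sheaf of the complex of tempered holomorphic functions.
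\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{KS01}, M.~Kashiwara and P.~Schapira attached to a complex manifold $X$ its subanalytic site $\xsa$ and the complex $\O^t$ of tempered holomorphic functions on $\xsa$. If $\rho:X\to\xsa$ is the canonical morphism, a coherent $\D_X$-module $\M$ has two complexes of solutions,
$$\solt\M:=\RH_{\rho_!\D_X}(\rho_!\M,\O^t),\qquad \sol\,\M:=R\rho_*\RH_{\D_X}(\M,\O_X),$$
and there are natural morphisms
\begin{equation}\label{eq:comp}
H^j(\solt\M)\longrightarrow H^j(\sol\,\M).
\end{equation}
The main theorem of G.~Morando's paper \cite{Mo07} says that \eqref{eq:comp} is an isomorphism when $X$ is a curve, $\M$ is holonomic and $j=1$. It rests on an existence theorem for ordinary differential operators, deduced from the Hukuhara--Turrittin theorem.

Holonomic modules have since been studied in all dimensions, by means of the normal forms of K.~Kedlaya and T.~Mochizuki. Morando proved the constructibility of $\solt\M$ in \cite{Mo13}. A.~D'Agnolo and Kashiwara proved the constructibility of the enhanced solution complex in \cite{DK16} and its perversity in \cite{DK19}. Y.~Ito and R.~Sakamoto recently settled the regularity conjecture of \cite{KS03}; in particular, for a holonomic module, \eqref{eq:comp} is an isomorphism for all $j$ only in the regular case (\cite{IS26}).

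For non-holonomic modules no such normal forms are available. The results known to us concern the micro-support of $\solt\M$ (\cite{KS03}), the Cauchy problem (\cite{KMS,P08}), or families of regular holonomic modules (\cite{MF26}).

In this paper we extend Morando's theorem both to higher dimension and to non-holonomic modules. Let $n=\dim_\C X$. Denote by $p(\M)$ the least integer $p\geq1$ such that $\Ext^i_{\D_X}(\M,\D_X)$ is holonomic for all $i>p$. One always has $p(\M)\leq\max(1,n-1)$.

\begin{main}\label{A}
Let $\M$ be a coherent $\D_X$-module. Then \eqref{eq:comp} is an isomorphism for $j\geq n+p(\M)-1$. In particular, it is an isomorphism for all $j\geq n$ in each of the following cases:
\begin{enumerate}
\item $n\leq2$ and $\M$ is arbitrary;
\item $\M$ has locally a free resolution of length one, for instance $\M=\D_X/\D_XP$;
\item $\M$ is holonomic.
\end{enumerate}
\end{main}

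For every $j$ with $0\leq j<n$ there is a holonomic module for which \eqref{eq:comp} is not an isomorphism. So the result is optimal on surfaces and for holonomic modules. We expect the range $j\geq n$ to hold for all coherent modules, but we do not prove it when $n\geq3$. The first open case is $n=j=3$, $p(\M)=2$.

The complex $\O^t$ has cohomology in degrees $0,\dots,n-1$. The existence theorem behind Theorem \ref{A} takes place in the highest of these degrees, and it needs no hypothesis on the characteristics, the lower order terms or the singularities of the operator.

\begin{main}\label{B}
Let $X$ be connected, $n\geq2$, and let $P\in\D_X(X)$ be non-zero. Then $P$ is an epimorphism of each of the sheaves $H^{n-1}(\O^t)$ and $R^{n-1}\rho_*\O_X$.
\end{main}

The proof uses no asymptotic expansion. We represent a class on $U$ by a distribution, or a hyperfunction, supported by $\partial U$. Modulo the image of $P$, we move its support to a set of real codimension two. In the tempered case this depends on an a priori estimate, which comes from a dimension count: if $u$ is a holomorphic solution of the transposed equation, then $|u|^2$ depends on functions of $2n-2$ variables, so it satisfies a linear differential equation on any real hypersurface. We then remove the remaining support by sweeping it along holomorphic discs. The general scheme is reminiscent of the effacement arguments of \cite{BO74}.

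For holonomic modules we prove a statement in every degree.

\begin{main}\label{C}
Let $\M$ be holonomic. For each $j$ there is a closed analytic set $S_j\subset X$ of codimension at least $j$ such that $H^j(\solt\M)$ vanishes on every $V\in\opc$ disjoint from $S_j$.
\end{main}

Here $\opc$ is the family of relatively compact subanalytic open sets, and the point is that $\overline V$ may meet $S_j$. Theorem \ref{C} is the analogue for $\solt$ of the support condition of \cite{DK19}. We deduce it from \cite{DK16} and from Morando's theorem, by a test on curves in the spirit of Mochizuki's \cite{Moc16}.

The paper has four sections.

In \textbf{Section \ref{S1}} we show that a subanalytic set of real codimension two is locally a finite intersection of subanalytic sets swept by holomorphic discs.

In \textbf{Section \ref{S2}} we describe cohomology classes of degree $n-1$ by compactly supported generalized functions, and we move their supports along discs.

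In \textbf{Section \ref{S3}} we prove the a priori estimate and Theorem \ref{B}.

In \textbf{Section \ref{S4}} we prove Theorems \ref{C} and \ref{A}.

\section{Subanalytic sets}\label{S1}

The first subsection lists the facts of subanalytic geometry that we need. The second one contains the geometric step of the existence theorem (Theorem \ref{thm:sweep}).

In Sections \ref{S1}--\ref{S3} we assume $n\geq2$, and $\dim$ is the real dimension.

\subsection{Review on subanalytic sets}

We refer to \cite{BM88} and \cite{DM96}. A subset of $\R^k$ will be called subanalytic if it is subanalytic in $\mathbb P^k(\R)$; for bounded sets this is the usual notion. A map is subanalytic if its graph is. These sets form an o-minimal structure. In particular, derivatives of smooth subanalytic functions are subanalytic.

By a \emph{cell} of dimension $r$ we mean a bounded set which, after a permutation of the coordinates, is the graph of an analytic and subanalytic map on a connected open subset of $\R^r$. The frontier $\partial C:=\overline C\setminus C$ of such a cell is compact, of dimension less than $r$.

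\begin{thm}\label{thm:suban}
Let $K\subset\R^k$ be compact and subanalytic.
\begin{enumerate}
\item Every bounded subanalytic set is a finite disjoint union of cells.
\item \emph{(\L ojasiewicz's inequality.)} If $K'\subset K$ is closed, subanalytic and non-empty, and $f$ is continuous and subanalytic on $K\setminus K'$, then $|f|\leq C\dist(\cdot,K')^{-N}$ for some $C,N$.
\item \emph{(Uniformization.)} $K$ is the image of a compact real analytic manifold of dimension $\dim K$ under an analytic map.
\item \emph{(Regularity.)} There are $C,\alpha>0$ such that any two points $x,y$ of a connected component of $K$ are joined in $K$ by a path of length at most $C|x-y|^\alpha$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:generic}
Let $S$ be a sphere or a projective space and $W\subset\C^n\times S$ a subanalytic set whose fibres $W_a$, $a\in\C^n$, have dimension less than $\dim S$. For $(e_0,\dots,e_{2n})$ in a dense open subset of $S^{2n+1}$, no fibre $W_a$ contains all the $e_i$.
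\end{lem}

\begin{proof}
The subanalytic set $\bigcup_a(W_a)^{2n+1}$ has dimension at most $2n+(2n+1)(\dim S-1)$, which is less than $\dim S^{2n+1}$.
\end{proof}

\subsection{Subanalytic sets swept by discs}

\begin{df}
A closed set $Y\subset\C^n$ is \emph{swept at} $z\in Y$ if there is a non-constant holomorphic germ $(\C,0)\to(\C^n,z)$ with values in $Y$. It is \emph{swept in} an open set $B$ if it is swept at every point of $Y\cap B$.
\end{df}

\begin{lem}\label{lem:tube}
Let $K\subset\C^n$ be compact and subanalytic. Let $E$ be a bounded subanalytic set disjoint from $K$, with $\dim E\leq2n-2$. There are finitely many closed subanalytic sets $Y_i\supset K$, swept in $\C^n$, such that $E\cap\bigcap_iY_i=\emptyset$.
\end{lem}

\begin{proof}
In a cell of dimension $2n-2$, the points with complex tangent space form either the whole cell or a subset of lower dimension. In the first case the cell is a complex hypersurface; up to a set of lower dimension, it is then a finite union of holomorphic graphs. So we may partition $E$ and assume that we are in one of the following three cases.

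\emph{First case: $E$ is a point.} Take the complement of a small open ball around it.

\emph{Second case: $E=\{z_n=f(z')\}$, with $f$ holomorphic on an open set $\omega\subset\C^{n-1}$.} Set $\delta:=\dist(\cdot,\partial\omega)$. By \L ojasiewicz's inequality, there are $c>0$ and an integer $N\geq1$ such that
$$V:=\{z;\ z'\in\omega,\ |z_n-f(z')|<c\,\delta(z')^N\}$$
is disjoint from $K$. Let $z\in Y:=\C^n\setminus V$. If $z'\notin\omega$, then $Y$ contains the line $\{z'\}\times\C$. Otherwise let $w\in\partial\omega$ be nearest to $z'$ and set $\zeta(\tau):=w+\tau(z'-w)$. As $\delta(\zeta(\tau))\leq|\tau|\delta(z')$, the germ at $\tau=1$ of
$$\tau\longmapsto\big(\zeta(\tau),\ f(\zeta(\tau))+\tau^N(z_n-f(z'))\big)$$
takes its values in $Y$. Hence $Y$ is swept in $\C^n$.

\emph{Third case: $E$ is a cell of dimension $r\geq1$, and no tangent space of $E$ is a complex hyperplane.} Write $E=\{y=f(x),\ x\in\omega\}$ in real coordinates $(x,y)\in\R^r\times\R^{2n-r}$. Set $\delta:=\dist(\cdot,\partial\omega)$ and $g:=|y-f(x)|^2$. At a point of $E$, the Levi form of $g$ is non-negative with kernel $TE\cap iTE$. This kernel has complex codimension at least $2$. Let $\mu(x,y)$ be the second largest eigenvalue of the Levi form of $g$. Then $\mu_0(x):=\mu(x,f(x))$ is positive, and
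$$W:=\{(x,y);\ x\in\omega,\ \mu(x,y)>\mu_0(x)/2\}\setminus K$$
is an open subanalytic neighborhood of $E$. By \L ojasiewicz's inequality, there are $c_0>0$ and an integer $N\geq1$ such that, on $\omega$,
$$\mu_0\geq c_0\delta^{2N-2},\qquad \dist\big((x,f(x)),\C^n\setminus W\big)\geq c_0\delta(x)^N.$$
For $0<c<c_0^2$, set $V:=\{(x,y);\ x\in\omega,\ g<c\,\delta(x)^{2N}\}$. Then $E\subset V\subset W$.

We claim that, for $c$ small, $\C^n\setminus V$ is swept at each of its points $z_0=(x_0,y_0)$ not in $\partial E$. We may assume $z_0\in\partial V$. Then $x_0\in\omega$, since otherwise $z_0\in\partial E$, and so $z_0\in W$. Let $w\in\partial\omega$ be nearest to $x_0$ and set $\psi:=g-c|x-w|^{2N}$. We have $\psi(z_0)=0$, and $\{\psi\geq0\}$ does not meet $V$. The Levi form of $|x-w|^{2N}$ at $z_0$ is bounded by $C_N\delta(x_0)^{2N-2}$, with $C_N$ depending only on $N$. If $cC_N<c_0/2$, the Levi form $\mathcal L$ of $\psi$ at $z_0$ is therefore positive definite on a complex $2$-plane $\Pi$. Now
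$$\psi(z_0+\zeta)=\Re q(\zeta)+\mathcal L(\zeta)+o(|\zeta|^2),$$
where $q$ is a holomorphic polynomial with $q(0)=0$. The zero set of $q$ in $\Pi$ contains a germ of complex curve at $0$, and $\psi(z_0+\zeta)\geq0$ on this germ. This proves the claim.

Finally, $\dim\partial E\leq2n-3$. So, for $a\in E$, the directions $e\in\mathbb P^{n-1}(\C)$ such that $a\in\partial E+\C e$ form a set of dimension less than $2n-2$. By Lemma \ref{lem:generic} there are $e_0,\dots,e_{2n}$ such that $\bigcap_i(\partial E+\C e_i)$ does not meet $E$. The sets $Y_i:=(\C^n\setminus V)\cup(\partial E+\C e_i)$ have the required properties.
\end{proof}

\begin{thm}\label{thm:sweep}
Let $K\subset\C^n$ be compact and subanalytic, with $\dim K\leq2n-2$, and let $z_0\in\C^n$. There are an open ball $B$ centered at $z_0$ and finitely many closed subanalytic sets $Y_i\supset K$, swept in $B$, such that
$$B\cap\bigcap_iY_i=B\cap K.$$
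\end{thm}

\begin{proof}
We may assume $z_0=0\in K$. Set $r:=2n-2$. By uniformization, $K=\phi(M)$ with $M$ a compact real analytic manifold and $\phi$ analytic. Multiplying the components of $M$ by tori, we may assume that they all have dimension $r$.

Fix $q\in\phi^{-1}(0)$ and a chart identifying $q$ with $0\in\R^r$. We construct a closed cube $Q_q$ centered at $q$, a subanalytic set $E_q$ with $\dim E_q\leq2n-2$, and closed subanalytic sets $Y_{q,0},\dots,Y_{q,2n}$, swept in a neighborhood of $0$, such that
\begin{equation}\label{eq:Yq}
\phi(Q_q)\subset\bigcap_iY_{q,i}\subset K\cup E_q.
\end{equation}
If $\phi$ is constant near $q$, take for $E_q$ and for all the $Y_{q,i}$ one complex line through $0$.

Otherwise, extend $\phi$ holomorphically to a neighborhood of a closed ball $\Delta\subset\C^r$ centered at $0$. Let $E_q$ be the image of the set of points of $\Delta$ where $d\phi$ has complex rank less than $n$. It is subanalytic, of dimension at most $2n-2$. For $a\notin K\cup E_q$, the set $\phi^{-1}(a)\cap\Delta$ has no real point, and its dimension is at most $2(r-n)=r-2$. Hence
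$$W_a:=\big\{\pm\Im\zeta/|\Im\zeta|;\ \zeta\in\phi^{-1}(a)\cap\Delta\big\}\subset S^{r-1}$$
has dimension less than $r-1$. Set $W_a:=\emptyset$ for the other points $a$. Choose $e_0,\dots,e_{2n}\in S^{r-1}$ as in Lemma \ref{lem:generic}. We may also require that no map $\tau\mapsto\phi(\tau e_i)$ be constant, since this excludes a proper algebraic subset of $S^{r-1}$. Then there are $\epsilon>0$ and a cube $Q_q$ such that, for $x\in Q_q$ and $\tau\in\C$, we have $x+\tau e_i\in\Delta$ if $|\tau|\leq\epsilon$, and $\phi(x+\tau e_i)\neq0$ if $|\tau|=\epsilon$. Set
$$Y_{q,i}:=\{\phi(x+\tau e_i);\ x\in Q_q,\ |\tau|\leq\epsilon\}.$$
This is a union of discs whose boundaries avoid a fixed neighborhood of $0$, so it is swept in that neighborhood. If $a\in Y_{q,i}\setminus(K\cup E_q)$, then $e_i\in W_a$. This gives \eqref{eq:Yq}.

The interiors of finitely many cubes $Q_q$ cover $\phi^{-1}(0)$. Choose $B$ so small that the corresponding sets $\phi(Q_q)$ cover $K\cap B$ and the corresponding $Y_{q,i}$ are swept in $B$. For each choice of indices $q\mapsto i(q)$, the set $K\cup\bigcup_qY_{q,i(q)}$ is swept in $B$. By \eqref{eq:Yq}, the intersection of all these sets lies in $K\cup\bigcup_qE_q$. It remains to add the sets given by Lemma \ref{lem:tube} for $E:=(B\cap\bigcup_qE_q)\setminus K$.
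\end{proof}

\section{Tempered holomorphic functions}\label{S2}

In the first subsection we recall the complexes $\O^t$ and $R\rho_*\O_X$ and describe their classes of degree $n-1$. In the second one we show how to remove the swept part of a support.

\subsection{The highest cohomology sheaf}

We refer to \cite{KS01}. The open sets of $\xsa$ are the elements of $\opc$, and its coverings are those admitting a finite subcovering. A section on $U$ of the sheaf $\D b^t$ is a distribution on $U$ which extends to $X$. The complex $\O^t$ is the Dolbeault complex with coefficients in $\D b^t$. In the same way, $R\rho_*\O_X$ is the Dolbeault complex with coefficients in $\rho_*\B$, where $\B$ is the flabby sheaf of hyperfunctions. Both are complexes of $\rho_!\D_X$-modules, and their sections on $U\in\opc$ compute their cohomology on $U$. One has $\rho^{-1}\O^t\simeq\O_X$.

To treat the two complexes together, we write $\O^\lambda$ for either of them. For a compact set $K\subset\C^n$, we write $\F_K$ for the space of distributions supported by $K$ in the first case, and of hyperfunctions supported by $K$ in the second. We set $\partial_j:=\partial/\partial z_j$, $\db_j:=\partial/\partial\bar z_j$ and $\db\F_K:=\sum_j\db_j\F_K$.

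Let $X=\Omega$ be an open ball of $\C^n$. The Dolbeault complexes of distributions and of hyperfunctions on $\Omega$ are exact in positive degrees. As forms on $U\in\opc$ extend to $\Omega$, we get $H^n(\O^\lambda)=0$.

Let $K\subset\Omega$ be compact and $V\in\opc$ disjoint from $K$. For $T\in\F_K$, choose a $(0,n-1)$-form $S$ on $\Omega$ with $\db S=T\,d\bar z_1\wedge\dots\wedge d\bar z_n$. Since $n\geq2$, $S$ is unique up to an exact form. So the class
$$b_V(T):=[S|_V]\in H^{n-1}(V;\O^\lambda)$$
is well defined. The maps $b_V$ commute with restrictions and with the action of $\D_X(\Omega)$.

\begin{lem}\label{lem:b}
\begin{enumerate}
\item For $U\in\opc$, the map $b_U:\F_{\partial U}\to H^{n-1}(U;\O^\lambda)$ is surjective.
\item $b_V$ vanishes on $\db\F_K$.
\item If $\overline V$ lies in an open ball $B\subset\Omega\setminus K$, then $b_V$ vanishes on $\F_K$.
\end{enumerate}
\end{lem}

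\begin{proof}
(i) Since $\D b^t$ and $\rho_*\B$ are sheaves, a closed form on $U$ glues with the zero form on $\Omega\setminus\overline U$. So it extends to a form $S$ supported by $\overline U$, and $\db S$ is supported by $\partial U$. (ii) One can choose $S$ supported by $K$. (iii) The form $S$ is closed on $B$, hence exact on $B$.
\end{proof}

\begin{rem}
The sheaf $H^{n-1}(\O^t)$ is not zero. Let $\Omega=\{|z|<3\}$, $U=\{1<|z|<2\}$ and $T=\sum_k2^{-k}\delta_{a_k}$, where the $a_k$ are distinct and dense in the unit sphere. In any finite subanalytic covering of $U$, some member contains $B\cap U$, for a small ball $B$ centered at some $a_k$. If $b_U(T)$ vanished there, we would have $T=\sum_j\db_jS_j$ on $B$, with distributions $S_j$ supported by $\{|z|\leq1\}$. Test this equality on $\chi(z)\langle z,a_k\rangle^N$, where $\chi\in C_c^\infty(B)$ equals $1$ near $a_k$. Letting $N\to\infty$ gives $2^{-k}=0$.
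\end{rem}

\subsection{Moving supports along discs}

We denote by $D^\beta$ the derivatives in the $2n$ real variables, and we set
$$\|u\|_{K,l}:=\max_{|\beta|\leq l}\ \sup_K|D^\beta u|.$$
Let $\A(K)$ be the space of germs of real analytic functions along $K$. The hyperfunctions supported by $K$ form a Fr\'echet space with dual $\A(K)$.

\begin{lem}\label{lem:norms}
Let $K\subset\C^n$ be compact and subanalytic.
\begin{enumerate}
\item A distribution $T$ supported by $K$ satisfies $|T(u)|\leq C\|u\|_{K,l}$ for some $C,l$.
\item Let $K'\subset K$ be closed and non-empty, and $N\geq0$. There are $C,l$ such that $|u|\leq C\|u\|_{K,l}\dist(\cdot,K')^N$ on $K$, for all smooth $u$ vanishing near $K'$.
\item A subset of $\A(K)$ is bounded if and only if, for some $C$, its elements satisfy $\|u\|_{K,l}\leq C^{l+1}l!$ for all $l$.
\end{enumerate}
\end{lem}

\begin{proof}
All three follow from Theorem \ref{thm:suban}(iv). For (i), see \cite[Theorem 2.3.11]{H90}. For (ii), only points close to $K'$ matter. Join such a point to a nearest point of $K'$ by a short path in $K$, and integrate $l\geq N/\alpha$ times along this path.

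In (iii), necessity follows from Cauchy's inequalities. Conversely, the estimates show that the Taylor series of $u$ at the points of $K$ converge and are bounded, uniformly in $u$, on complex balls of a fixed radius $\epsilon$. There is $\epsilon'\in\,]0,\epsilon[$ such that two points of $K$ at distance less than $2\epsilon'$ are joined in $K$ by a path of length less than $\epsilon$. By analytic continuation along this path, their Taylor series define the same function. Hence all the germs $u$ extend, with a common bound, to the complex $\epsilon'$-neighborhood of $K$.
\end{proof}

\begin{prop}\label{prop:move}
Let $K'\subset K$ be compact subanalytic subsets of $\C^n$. If $K$ is swept at every point of $K\setminus K'$, then $\F_K=\F_{K'}+\db\F_K$.
\end{prop}

\begin{proof}
Let $u$ be smooth near $K$, let $|\theta|=1$ and $c>\sup_K\sum_{j,k}|\partial_j\db_ku|$. The function $\Re(\theta u)+c|z|^2$ is strictly plurisubharmonic near $K$. It has no local maximum on a non-constant holomorphic disc, so its maximum on $K$ is attained on $K'$. Applying this to the derivatives of $u$, we obtain
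\begin{equation}\label{eq:max}
\|u\|_{K,l}\leq\|u\|_{K',l}+C\sum_j\|\db_ju\|_{K,l+1},
\end{equation}
with $C$ independent of $u$ and $l$.

Let $T$ be a distribution supported by $K$. By Lemma \ref{lem:norms}(i), \eqref{eq:max} and the Hahn--Banach theorem, $T(u)=T'(u)+\sum_jT_j(\db_ju)$, with $T'\in\F_{K'}$ and $T_j\in\F_K$. This is the assertion for distributions.

For hyperfunctions we use the following criterion (\cite[26.1]{MV97}): a continuous linear map of Fr\'echet spaces is surjective if inverse images of bounded sets under its transpose are bounded. The transpose of $\F_{K'}\oplus\F_K^n\to\F_K$, $(T',T_j)\mapsto T'-\sum_j\db_jT_j$, is
$$\A(K)\longrightarrow\A(K')\oplus\A(K)^n,\qquad u\longmapsto(u,\db_1u,\dots,\db_nu).$$
It has the required property by \eqref{eq:max} and Lemma \ref{lem:norms}(iii).
\end{proof}

\section{Existence theorem}\label{S3}

In the first subsection we prove an estimate for overdetermined systems with subanalytic coefficients. In the second one we use it to divide by $P$ along a real hypersurface. In the third one we combine this division with Theorem \ref{thm:sweep}.

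\subsection{An a priori estimate}

Let $\omega\subset\R^k$ be a bounded connected subanalytic open set. The complex-valued functions on $\omega$ which are real analytic and subanalytic form an integral domain, stable under derivation and conjugation. Let $\FF$ be its field of fractions and $\FF[\partial_x]$ the ring of differential operators with coefficients in $\FF$. For a left ideal $I\subset\FF[\partial_x]$, let $h_I(N)$ be the dimension over $\FF$ of the image in $\FF[\partial_x]/I$ of the operators of order at most $N$.

\begin{prop}\label{prop:est}
Suppose that $h_I(N)^2<\binom{N+k}{k}$ for some $N$. There are finitely many disjoint subanalytic open sets $\omega_s\subset\omega$, with dense union, and operators $A_s\in I$ with coefficients analytic on $\omega_s$, such that
$$\|v\|_{L^2}\leq\|A_sv\|_{L^2}\qquad\text{for all }v\in C_c^\infty(\omega_s).$$
\end{prop}

Counts of derivatives like the one below are classical. They serve to invert underdetermined operators in \cite[2.3.8]{G86}, and to find equations for products in \cite{CKS09}. Here the count produces an inequality of Lyapunov type.

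\begin{proof}
Only finitely many elements of $\FF$ will occur. We work on a dense subanalytic open set $\omega'\subset\omega$ on which they are all analytic, and we take $v\in C_c^\infty(\omega')$.

Set $h:=h_I(N)$, and let $B_1,\dots,B_h$ span the operators of order at most $N$ modulo $I$. Call \emph{error term} a finite sum of expressions $Sv\cdot\overline{S'v}$, where $S,S'\in\FF[\partial_x]$ and one of them lies in $I$. By Leibniz's rule, for $|\gamma|\leq N$,
$$\partial_x^\gamma|v|^2=\sum_{i,j=1}^hc^\gamma_{ij}\,B_iv\cdot\overline{B_jv}+\text{error term},$$
with $c^\gamma_{ij}\in\FF$ independent of $v$. There are more than $h^2$ matrices $c^\gamma$, so they are linearly dependent over $\FF$. Hence there is a non-zero $L=\sum_\gamma\ell_\gamma\partial_x^\gamma\in\FF[\partial_x]$ such that $L|v|^2$ is an error term. We may assume that $\ell_\nu=1$ for some $\nu$ with $|\nu|$ equal to the order of $L$.

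Let $f$ be a polynomial. If $S\in I$, then $\int f\,Sv\cdot\overline{S'v}=\int(S'^*fSv)\,\bar v$, where $S'^*$ is the formal adjoint, and $S'^*fS\in I$. The terms with $S'\in I$ take the same form after conjugation. So there is $A_f\in I$ such that
\begin{equation}\label{eq:lyap}
\int\Re({}^tLf)\,|v|^2=\Re\int f\,L|v|^2=\Re\int(A_fv)\,\bar v.
\end{equation}

Apply ${}^tL$ to $x\mapsto(x-y)^\nu$, and then put $y=x$. This gives
$$\sum_{\delta\leq\nu}\binom\nu\delta(-x)^{\nu-\delta}\ {}^tL(x^\delta)=(-1)^{|\nu|}\nu!\,.$$
As $\omega$ is bounded, $\max_{\delta\leq\nu}|{}^tL(x^\delta)|$ has a positive lower bound on $\omega'$. So, for $C$ large, $\omega'$ is covered by the subanalytic open sets $\{\Re({}^tLf)>1\}$, where $f$ runs over the polynomials $\pm Cx^\delta$, $\pm iCx^\delta$, $\delta\leq\nu$. If $v$ has compact support in one of these sets, \eqref{eq:lyap} gives $\|v\|_{L^2}\leq\|A_fv\|_{L^2}$. To make the sets disjoint, order them and remove from each one the closures of the preceding ones.
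\end{proof}

\subsection{Division along a real hypersurface}

Let $\Omega\subset\C^n$ be an open ball and $P$ a non-zero holomorphic differential operator on $\Omega$, of order $m$.

\begin{prop}\label{prop:div}
Let $K\subset\Omega$ be compact and subanalytic, with $\dim K\leq2n-1$, and let $T\in\F_K$. There is a compact subanalytic set $K'\subset K$, with $\dim K'\leq2n-2$, such that
$$T\in\F_{K'}+\db\F_K+P\F_K.$$
\end{prop}

We may assume $K\neq\emptyset$. Decompose $K$ into cells. Let $K_0$ be the union of the frontiers of all the cells and of the cells of dimension at most $2n-2$. It is compact and non-empty, of dimension at most $2n-2$. The finitely many connected components $\Sigma$ of $K\setminus K_0$ are cells of dimension $k:=2n-1$, open in $K$, with $\partial\Sigma\subset K_0$.

\begin{proof}[Proof for distributions]
Set $Q_0:={}^tP$ and $Q_j:=\db_j$ for $1\leq j\leq n$. Take $l$ as in Lemma \ref{lem:norms}(i). It suffices to find $K'$, $C$ and $l'$ such that
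\begin{equation}\label{eq:apriori}
\|u\|_{K,l}\leq C\sum_{j=0}^n\|Q_ju\|_{K,l'}\qquad\text{for all }u\in C_c^\infty(\Omega\setminus K').
\end{equation}
Indeed, the Hahn--Banach theorem then gives $T_j\in\F_K$ with $T(u)=\sum_jT_j(Q_ju)$ for all such $u$. This means that $T-PT_0+\sum_{j\geq1}\db_jT_j$ is supported by $K'$.

Fix a component $\Sigma$, with its graph parametrization $\phi:\omega\to\Sigma$, and let $\FF$ be the field attached to $\omega\subset\R^k$. Let $J$ be the $\FF$-vector space with basis the symbols $(D^\gamma u)\circ\phi$, where $u$ is an indeterminate function. The chain rule makes $J$ a left $\FF[\partial_x]$-module. The elements $(D^\gamma Q_ju)\circ\phi$ span a submodule $J_0$.

Choose complex linear coordinates $w$ such that the coefficient $a$ of $\partial_{w_1}^m$ in $Q_0$ is not identically zero. Since $\dim\{a=0\}\leq2n-2$, the element $a\circ\phi$ of $\FF$ is not zero. Modulo $J_0$, every derivative of $u$ containing some $\db_j$ vanishes. Moreover, if $\gamma_1\geq m$, differentiating $Q_0u$ expresses $(\partial_w^\gamma u)\circ\phi$, modulo $J_0$, through derivatives for which $(|\gamma|,\gamma_1)$ is lexicographically smaller. Hence the derivatives of order at most $N$ lie, modulo $J_0$, in the span of
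$$(\partial_w^\gamma u)\circ\phi,\qquad|\gamma|\leq N,\quad\gamma_1<m.$$
There are $O(N^{n-1})$ of these.

For $|\beta|\leq l$, set
$$v_\beta:=\partial_{x_1}\cdots\partial_{x_k}\big((D^\beta u)\circ\phi\big)\in J,\qquad I:=\{A\in\FF[\partial_x];\ Av_\beta\in J_0\}.$$
Then $h_I(N)^2=O(N^{2n-2})$, while $\binom{N+k}k$ grows like $N^{2n-1}$. So Proposition \ref{prop:est} applies. It gives sets $\omega_s$ and operators $A_s$, with finite expansions
\begin{equation}\label{eq:As}
A_sv_\beta=\sum_{j,\gamma}c_{sj\gamma}\cdot(D^\gamma Q_ju)\circ\phi,\qquad c_{sj\gamma}\in\FF.
\end{equation}
Replacing $\omega_s$ by a dense subanalytic open subset, we may assume that the $c_{sj\gamma}$ are analytic on it.

Let $K'$ be the union of $K_0$ and of the sets $\phi(\omega\setminus\bigcup_s\omega_s)$, for all $\Sigma$ and $\beta$. It is compact and subanalytic, of dimension at most $2n-2$. If $u\in C_c^\infty(\Omega\setminus K')$, then $(D^\beta u)\circ\phi$ has compact support in $\bigcup_s\omega_s$. Therefore
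$$\sup_\Sigma|D^\beta u|\leq\|v_\beta\|_{L^1(\omega)}\leq C\sum_s\|v_\beta\|_{L^2(\omega_s)}\leq C\sum_s\|A_sv_\beta\|_{L^2(\omega_s)}.$$
The set $\phi(\omega_s)\setminus K'$ is open and closed in $K\setminus K'$. By \L ojasiewicz's inequality, $c_{sj\gamma}\circ\phi^{-1}$ is bounded on it by a multiple of a negative power of $\dist(\cdot,K')$. By Lemma \ref{lem:norms}(ii), applied to $D^\gamma Q_ju$, the right-hand side of \eqref{eq:As} is then bounded on $\omega_s$ by $C\sum_j\|Q_ju\|_{K,l'}$, for suitable $C$ and $l'$. This proves \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof for hyperfunctions]
Let $\Sigma$ be a component, and $y$ a real analytic defining function of $\Sigma$. Where the Levi form of $\Sigma$ is non-degenerate, the set of covectors $s\,\partial y(z)$, $z\in\Sigma$, $s\in\R\setminus\{0\}$, is a totally real submanifold of $T^*\Omega$ of maximal dimension (\cite{W78}). The principal symbol $\sigma(P)$ cannot vanish on an open part of it. So we can enlarge $K_0$ to a compact subanalytic set $K'\subset K$, of dimension at most $2n-2$, such that each component $\Sigma$ of $K\setminus K'$ satisfies one of the following conditions:
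\begin{itemize}
\item[(a)] the Levi form of $\Sigma$ has constant rank, less than $n-1$;
\item[(b)] $\sigma(P)(\partial y)$ does not vanish on $\Sigma$.
\end{itemize}
Since $\B$ is flabby, $\F_K/\F_{K'}$ is the direct sum of the spaces $\Gamma_\Sigma\B=\F_{\overline\Sigma}/\F_{\partial\Sigma}$. It suffices to prove that
\begin{equation}\label{eq:hyp}
\Gamma_\Sigma\B=P\,\Gamma_\Sigma\B+\sum_j\db_j\,\Gamma_\Sigma\B.
\end{equation}

In case (a), $\Sigma$ is foliated by complex manifolds of positive dimension (\cite{F74}). So \eqref{eq:hyp} follows from Proposition \ref{prop:move}, applied to $\partial\Sigma\subset\overline\Sigma$.

In case (b), write $\Sigma$ as a graph over $\omega\subset\R^{2n-1}$, say $y=\Im z_n-f(x)$, and use $(x,y)$ as coordinates. Then $\db_ny\neq0$, that is, $\Sigma$ is non-characteristic for $\db_n$. The division theorem of \cite[\S1]{KK71} states that
$$\Gamma_\Sigma\B=\db_n\Gamma_\Sigma\B\ \oplus\ \B(\omega)\otimes\delta(y).$$
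Every differential operator $Q$ with analytic coefficients can be written near $\Sigma$ as $\db_nQ'+Q''(x,y,\partial_x)$, where the order of $Q''$ is at most that of $Q$. Set $\widetilde Q:=Q''(x,0,\partial_x)$. Then $Q(v\otimes\delta)\equiv(\widetilde Qv)\otimes\delta$ modulo $\db_n\Gamma_\Sigma\B$. Setting $L_j:=\widetilde{\db_j}$, we are reduced to proving that
\begin{equation}\label{eq:tang}
\B(\omega)=\widetilde P\,\B(\omega)+\sum_{j<n}L_j\B(\omega).
\end{equation}
This is clear if $m=0$, so let $m\geq1$.

Let $\xi\in\R^{2n-1}\setminus\{0\}$, and let $\zeta=\xi\,dx+\eta\,dy$, where $\eta\in\C$ is determined by $\sigma(\db_n)(\zeta)=0$. The symbols of $\widetilde P$ and $L_j$ at $\xi$, of orders $m$ and $1$, are $\sigma(P)(\zeta)$ and $\sigma(\db_j)(\zeta)$. If the latter all vanish, then $\zeta$ is of type $(1,0)$ and $\Im\zeta=(\Im\eta)\,dy$. Hence $\zeta$ is a non-zero multiple of $\partial y$, and $\sigma(P)(\zeta)\neq0$. It follows that
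$$E:=\widetilde P\widetilde P^*+\sum_{j<n}(L_jL_j^*)^m$$
is an elliptic operator on $\omega$ with analytic coefficients. Such an operator is bijective on $\B(\omega)/\A(\omega)$ by Sato's theorem (\cite{SKK}), and surjective on the space $\A(\omega)$ of analytic functions by Malgrange's theorem (\cite{Ma56}). So $E\B(\omega)=\B(\omega)$, which gives \eqref{eq:tang}.
\end{proof}

\subsection{Existence theorem for the highest cohomology sheaf}

The sheaf $H^{n-1}(\O^\lambda)$ is associated with the presheaf $U\mapsto H^{n-1}(U;\O^\lambda)$. So the following statement implies Theorem \ref{B}.

\begin{thm}\label{thm:exist}
Let $X$ be a connected complex manifold of dimension $n\geq2$, and $P\in\D_X(X)$ non-zero. Let $U\in\opc$ and $g\in H^{n-1}(U;\O^\lambda)$. There are a finite subanalytic open covering $\{U_i\}$ of $U$ and classes $u_i\in H^{n-1}(U_i;\O^\lambda)$ such that $Pu_i=g|_{U_i}$.
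\end{thm}

\begin{proof}
We may assume that $X$ is a ball $\Omega\subset\C^n$. By Lemma \ref{lem:b}(i), $g=b_U(T)$ with $T\in\F_{\partial U}$. By Proposition \ref{prop:div} and Lemma \ref{lem:b}(ii),
$$g=P\,b_U(T_0)+b_U(T'),\qquad T_0\in\F_{\partial U},\quad T'\in\F_{K'},$$
where $K'\subset\partial U$ is compact and subanalytic, with $\dim K'\leq2n-2$. We show that $b_U(T')$ vanishes on the members of a finite covering. As $\overline U$ is compact, it suffices to do so near a given point $z_0\in\overline U$.

Apply Theorem \ref{thm:sweep} to $K'$ and $z_0$. We obtain sets $Y_i$ and a ball $B$, which we may take relatively compact in $\Omega$. Let $B'$ be a smaller concentric ball. The sets $U_i:=(U\cap B')\setminus Y_i$ cover $U\cap B'$. The compact set $K_i:=K'\cup(Y_i\cap\overline B)$ is disjoint from $U_i$ and swept in $B$. By Proposition \ref{prop:move},
$$T'\in\F_{K_i}=\F_{K_i\setminus B}+\db\F_{K_i}.$$
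Hence $b_{U_i}(T')=0$, by Lemma \ref{lem:b}(ii) and (iii).
\end{proof}

\section{Tempered holomorphic solutions}\label{S4}

In the first subsection we recall results on $\D$-modules. In the second one we treat holonomic modules. In the third one we prove the comparison theorem for coherent modules.

From now on, $X$ is a complex manifold of dimension $n\geq1$.

\subsection{Known results on $\D$-modules}

We refer to \cite{K03}. If $\M$ is coherent, the right module $\Ext^i_{\D_X}(\M,\D_X)$ is coherent and its characteristic variety has codimension at least $i$. So it is a torsion module for $i\geq1$, it is holonomic for $i=n$, and it is zero for $i>n$. Every holonomic right module is of the form $\RH_{\D_X}(\N,\D_X)[n]$, with $\N$ a holonomic left module. The rings $\D_{X,x}$ have global dimension $n$.

Let $\M$ be holonomic and $Z\subset X$ a closed analytic set. In the distinguished triangle
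$$R\Gamma_{[Z]}\M\longrightarrow\M\longrightarrow R\Gamma_{[X\setminus Z]}\M\overset{+1}\longrightarrow$$
all terms have holonomic cohomology, in non-negative degrees. Let $\widehat\O_x$ be the formal completion of $\O_x:=\O_{X,x}$. The complex $\mathrm{RHom}(\M_x,\widehat\O_x)$, taken over $\D_{X,x}$, is the dual of the derived inverse image of $\M$ at the point $x$. The inverse image of $R\Gamma_{[X\setminus Z]}\M$ at a point of $Z$ is zero. For a regular holonomic complex, formal and convergent solutions agree. Hence, if $x\in Z$ and $R\Gamma_{[Z]}\M$ is regular near $x$, then
\begin{equation}\label{eq:formal}
\begin{aligned}
\sol(R\Gamma_{[Z]}\M)_x&\simeq\mathrm{RHom}(\M_x,\widehat\O_x),\\
\sol(R\Gamma_{[X\setminus Z]}\M)_x&\simeq\mathrm{RHom}(\M_x,\widehat\O_x/\O_x)[-1].
\end{aligned}
\end{equation}
Here the stalk at $x$ of a complex on $\xsa$ is that of its image under $\rho^{-1}$.

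We need three results on tempered solutions. The first one (\cite[\S7.4]{KS01}) is that $\solt\simeq\sol$ on regular holonomic complexes, and that
\begin{equation}\label{eq:direct}
\solt(f_+\N)\simeq Rf_*\solt(\N)[\dim_\C Y-n]
\end{equation}
for $f:Y\to X$ finite and $\N$ holonomic, where $f_+$ is the direct image of $\D$-modules. The same formula holds for $\sol$.

\begin{thm}[Morando \cite{Mo07}]\label{thm:mor}
If $n=1$ and $\M$ is holonomic, then $H^1(\solt\M)\to H^1(\sol\,\M)$ is an isomorphism.
\end{thm}

Set $\overline\R:=[-\infty,+\infty]$, and let $\pi:X\times\overline\R\to X$ be the projection.

\begin{thm}[D'Agnolo--Kashiwara \cite{DK16}]\label{thm:dk}
Let $\M$ be a bounded complex with holonomic cohomology and $U\in\opc$. There are an $\R$-constructible complex $F$ on $X\times\overline\R$ and isomorphisms, compatible with restrictions,
$$H^j(V;\solt\M)\simeq\varinjlim_{a\to+\infty}H^j_{V\times[-a,+\infty[}(V\times\R;F)$$
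for the subanalytic open sets $V\subset U$. If $\M\simeq R\Gamma_{[X\setminus Z]}\M$, one can take $F$ to vanish on $Z\times\R$.
\end{thm}

This is the $\R$-constructibility of the enhanced solution complex $\sol^E\M$ (\cite[\S\S9.3, 9.4]{DK16}), written in terms of ordinary sheaves. Over $U$ one has $\sol^E\M\simeq\C^E_X\overset+\otimes F$. The group $H^j(V;\solt\M)$ is the group of morphisms of degree $j$ from $\C^E_X\otimes\pi^{-1}\C_V$ to $\sol^E\M$ (see also \cite[\S3]{DK21}), and it is computed by \cite[Proposition 4.7.9]{DK16}. The last assertion follows from the compatibility of $\sol^E$ with tensor products.

\subsection{The case of holonomic modules}

By an \emph{arc} we mean an analytic germ $\gamma:(\R,0)\to X$, possibly constant. For a sheaf $\mathcal G$ on $\xsa$, set $\mathcal G_\gamma:=\varinjlim\mathcal G(V)$, where $V\in\opc$ runs over the sets containing $\gamma(]0,\epsilon[)$ for some $\epsilon>0$. In a finite subanalytic covering of such a set, some member is of the same kind. So the functor $\mathcal G\mapsto\mathcal G_\gamma$ is exact and commutes with inductive limits. If $G$ is an $\R$-constructible sheaf, a triangulation shows that $(\rho_*G)_\gamma\simeq G_{\gamma(s)}$ for small $s>0$.

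\begin{lem}\label{lem:arc}
Let $\M$ be a bounded complex with holonomic cohomology, and $Z\subset X$ a closed analytic set.
\begin{enumerate}
\item Suppose that $H^j(\solt\M)_\gamma=0$ for all arcs such that $\gamma(s)\notin Z$ for small $s>0$. Then $H^j(\solt\M)$ vanishes on every $U\in\opc$ disjoint from $Z$.
\item Suppose that $\M\simeq R\Gamma_{[X\setminus Z]}\M$ and that $\gamma$ lies in $Z$. Then $H^j(\solt\M)_\gamma\simeq H^j(\sol\,\M)_{\gamma(s)}$ for small $s>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $F$ as in Theorem \ref{thm:dk}; in (ii), $U$ is a neighborhood of $\gamma(0)$. We may assume that $F$ is the derived direct image of its restriction to $X\times\R$. Let $t$ be the coordinate on $\overline\R$. For $a<b$ there are natural morphisms
$$F_{\{t>-a\}}\longrightarrow R\Gamma_{\{t\geq-a\}}F\longrightarrow F_{\{t>-b\}}.$$
So the two inductive systems have the same limits. Setting $G_a:=R^j\pi_*(F_{\{t>-a\}})$, we get, on $U$,
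\begin{equation}\label{eq:ind}
H^j(\solt\M)\simeq\varinjlim_a\rho_*G_a.
\end{equation}
As $\pi$ is proper, the sheaves $G_a$ are $\R$-constructible and their formation commutes with base change.

(i) Suppose that \eqref{eq:ind} does not vanish on $U$. Then there is $a$ such that $b$ is unbounded on
$$W:=\{(x,b)\in U\times[a,+\infty[\,;\ (G_a)_x\to(G_b)_x\text{ is not zero}\}.$$
By base change, the morphisms $G_a\to G_b$ are the restrictions of a single morphism of $\R$-constructible sheaves on $X\times[a,+\infty]$. So $W$ is subanalytic in $X\times\overline\R$. By the curve selection lemma, there is an arc $\gamma$ such that $(\gamma(s),b(s))\in W$ for small $s>0$, with $b(s)\to+\infty$ as $s\to0$. If $(x,b')\in W$ and $a\leq b\leq b'$, then $(x,b)\in W$. Hence $(\rho_*G_a)_\gamma\to(\rho_*G_b)_\gamma$ is non-zero for every $b\geq a$. Its source has finite dimension, so $\varinjlim_b(\rho_*G_b)_\gamma\neq0$. This contradicts the hypothesis.

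(ii) The cone of $F_{\{t>-a\}}\to F_{\{t>-b\}}$ is $F_{\{-b<t\leq-a\}}$, which vanishes over $Z$. So all the morphisms $G_a\to G_b$ are isomorphisms on $Z$. By \eqref{eq:ind} and $\rho^{-1}\solt\M\simeq\rho^{-1}\sol\,\M$, both groups are isomorphic to $(G_0)_{\gamma(s)}$.
\end{proof}

Let $\M$ be a holonomic module. Choose a complex Whitney stratification $\{X_\alpha\}$ such that the characteristic variety of $\M$ lies in $\bigcup_\alpha T^*_{X_\alpha}X$. Let $S_j$ be the union of the strata of complex codimension at least $j$.

\begin{lem}\label{lem:slice}
For $x\notin S_j$, the groups $\mathrm{Ext}^j(\M_x,\O_x)$, $\mathrm{Ext}^j(\M_x,\widehat\O_x)$ and $\mathrm{Ext}^{j-1}(\M_x,\widehat\O_x/\O_x)$ vanish.
\end{lem}

\begin{proof}
Let $c<j$ be the codimension of the stratum of $x$. A submanifold of dimension $c$ transversal to this stratum at $x$ is non-characteristic for $\M$. By the Cauchy--Kowalevski--Kashiwara theorem, and by the description of formal solutions given above, restriction to it does not change the three groups. So we may assume $n=c$. Apply \eqref{eq:formal} with $Z=\{x\}$. Each group is then of the form $H^j(\sol\,\N)_x$, with $\N$ a holonomic complex in non-negative degrees. It vanishes because $\D_{X,x}$ has global dimension $c$.
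\end{proof}

The next statement contains Theorem \ref{C}.

\begin{thm}\label{thm:hol}
Let $\M$ be a holonomic $\D_X$-module. The sheaf $H^j(\solt\M)$ vanishes on every $V\in\opc$ disjoint from $S_j$. The morphism \eqref{eq:comp} is an isomorphism for $j=n$, and both of its terms are zero for $j>n$.
\end{thm}

\begin{proof}
Let $\gamma$ be an arc with $\gamma(s)\notin S_j$ for small $s>0$. By Lemma \ref{lem:arc}(i), the first assertion follows if we prove that $H^j(\solt\M)_\gamma=0$. If $\gamma$ is constant, this is Lemma \ref{lem:slice}.

Otherwise, shrink $X$ around $x_0:=\gamma(0)$. The complexification of $\gamma$ takes its values in a closed irreducible curve $Z$, smooth outside $x_0$, whose normalization $f:\Delta\to X$ is a homeomorphism from a disc onto $Z$. Set
$$\M':=R\Gamma_{[Z]}\M,\qquad\M'':=R\Gamma_{[X\setminus Z]}\M.$$
Let $x:=\gamma(s)$, with $s>0$ small. By Kashiwara's equivalence, the cohomology modules of $\M'$ are, near $x$, direct images of holomorphic connections on $Z$. So $\M'$ is regular near $x$. By \eqref{eq:formal} and Lemma \ref{lem:slice},
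\begin{equation}\label{eq:two}
H^j(\sol\,\M')_x=0,\qquad H^j(\sol\,\M'')_x=0.
\end{equation}
Lemma \ref{lem:arc}(ii) now gives $H^j(\solt\M'')_\gamma=0$. It remains to prove that $H^j(\solt\M')_\gamma=0$.

Let $\N$ be a holonomic module supported by $Z$. By adjunction, there are a holonomic module $\N_1$ on $\Delta$ and a morphism $f_+\N_1\to\N$ which is an isomorphism outside $x_0$. Its cone is supported by $x_0$, hence regular, and its solutions have zero stalk at $\gamma$. Let $\gamma_1$ be the lift of $\gamma$ to $\Delta$. By \eqref{eq:direct},
$$(\solt\N)_\gamma\simeq(\solt\N_1)_{\gamma_1}[1-n],$$
and likewise for $\sol$. The sheaf $H^1(\sol\,\N_1)$ is supported by a discrete set, so its stalk at $\gamma_1$ is zero. By Theorem \ref{thm:mor}, so is that of $H^1(\solt\N_1)$. Thus $(\solt\N)_\gamma$ and $(\sol\,\N)_\gamma$ are concentrated in degree $n-1$, where the first one embeds in the second.

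Applying this to the cohomology modules of $\M'$, and setting $\N:=H^{n-1-j}(\M')$, we obtain
$$H^j(\solt\M')_\gamma\simeq H^{n-1}(\solt\N)_\gamma\hookrightarrow H^{n-1}(\sol\,\N)_\gamma\simeq H^j(\sol\,\M')_x.$$
The last group is zero by \eqref{eq:two}. The first assertion is proved.

The sheaf $H^j(\sol\,\M)=\rho_*\Ext^j_{\D_X}(\M,\O_X)$ also vanishes on the open sets disjoint from $S_j$, by Lemma \ref{lem:slice}. For $j>n$ the set $S_j$ is empty, and $S_n$ is discrete. If a sheaf $\mathcal G$ on $\xsa$ vanishes on the open sets disjoint from $S_n$, then $\mathcal G(V)=\bigoplus_{x\in V\cap S_n}\mathcal G_x$, as one sees by covering $V$ with $V\setminus S_n$ and small balls. Since \eqref{eq:comp} is an isomorphism on the stalks at the points of $X$, it is an isomorphism for $j=n$.
\end{proof}

\subsection{Existence theorem for coherent $\D_X$-modules}

We can now prove Theorem \ref{A}.

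\begin{thm}\label{thm:main}
Let $\M$ be a coherent $\D_X$-module and $j\geq n+p(\M)-1$. Then
$$H^j(\solt\M)\longrightarrow H^j(\sol\,\M)$$
is an isomorphism. Both sheaves are supported by a discrete set, and they are zero if $j>n$.
\end{thm}

\begin{proof}
The question is local on $X$. Set $p:=p(\M)$ and $\N_i:=\Ext^i_{\D_X}(\M,\D_X)$. Write $\sol^\lambda$ for the solutions with values in $\O^\lambda$, and set
$$\Phi^\lambda(\N):=\rho_!\N\overset L\otimes_{\rho_!\D_X}\O^\lambda$$
for a complex $\N$ of right $\D_X$-modules. A finite free resolution of $\M$ shows that
$$\sol^\lambda\M\simeq\Phi^\lambda\big(\RH_{\D_X}(\M,\D_X)\big).$$
We claim that, for $0\leq i\leq n-1$, the complex $\Phi^\lambda(\N_i)[-i]$ lies in degrees at most $n+p-2$.

\emph{First case: $i=0$.} The complex $\O^\lambda$ lies in degrees at most $n-1$. So does $\Phi^\lambda(\N)$, for every module $\N$.

\emph{Second case: $1\leq i\leq p$.} Here $n\geq2$. The module $\N_i$ is coherent and torsion. So it is locally a quotient of a finite sum of modules $\D_X/P\D_X$, with $P\neq0$. By Theorem \ref{B},
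$$H^{n-1}\Phi^\lambda(\N_i)\simeq\rho_!\N_i\otimes_{\rho_!\D_X}H^{n-1}(\O^\lambda)=0.$$
Hence $\Phi^\lambda(\N_i)[-i]$ lies in degrees at most $n-2+i$.

\emph{Third case: $i>p$.} The module $\N_i$ is holonomic, so $\Phi^\lambda(\N_i)\simeq\sol^\lambda(\M_i)[n]$ for a holonomic module $\M_i$. By Theorem \ref{thm:hol}, $\Phi^\lambda(\N_i)[-i]$ lies in degrees at most $i\leq n-1$.

The claim is proved. It follows that $\Phi^\lambda(\tau_{\leq n-1}\RH_{\D_X}(\M,\D_X))$ lies in degrees at most $n+p-2$. The module $\N_n$ is holonomic, so $\N_n[-n]\simeq\RH_{\D_X}(\M_n,\D_X)$ with $\M_n$ holonomic. The truncation triangle gives
$$H^j(\sol^\lambda\M)\overset\sim\longrightarrow H^j(\sol^\lambda\M_n)\qquad\text{for }j\geq n+p-1,$$
compatibly with $\O^t\to R\rho_*\O_X$. We conclude by applying Theorem \ref{thm:hol} to $\M_n$.
\end{proof}

In each of the three cases listed in Theorem \ref{A}, one has $p(\M)=1$. For an arbitrary coherent module and $n\geq2$, the bound $p(\M)\leq n-1$ gives the range $j\geq2n-2$.

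\begin{rem}
The comparison fails in each degree $j$ with $0\leq j<n$. Let $f:Y=\C^{n-j}\to\C^n$ be a linear embedding and $\N:=\D_Y\exp(1/z_1)$. The solution $\exp(1/z_1)$ is not tempered on $\{|z|<1,\ \Re z_1>0\}$. So $H^0(\solt\N)\to H^0(\sol\,\N)$ is not an isomorphism. By \eqref{eq:direct}, neither is \eqref{eq:comp} in degree $j$ for the holonomic module $f_+\N$.
\end{rem}

\end{document}
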